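\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.4cm,vmargin=3.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Lv}{\mathcal{L}_v}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{Realising closed 3-forms in five dimensions\\ by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $Z$ be a complex threefold with a nowhere-zero holomorphic $3$-form $\Upsilon=\Psi+i\hat\Psi$, and let $M$ be a closed $5$-manifold. Donaldson and Lehmann \cite{DL} asked which closed $3$-forms on $M$ can be written as $F^*\Psi$ for an embedding $F:M\to Z$. A strongly pseudoconvex embedding gives $M$ a contact distribution $H$ with a metric. They solved the perturbative problem whenever the space of anti-self-dual forms
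\[
\cH=\{\zeta\in\Omega^-_H: d_H\zeta=0\}
\]
vanishes. The inverse of the linearised equation loses derivatives. Their proof, the only one known to us, therefore inverts it at all nearby embeddings, derives tame estimates for these inverses and applies the Nash--Moser theorem. The related boundary value problem is also treated by Nash--Moser methods in \cite{DL2}. Here we give a proof by the contraction mapping principle, in which operators are inverted only at the given embedding.

In Section \ref{s1} we make the complex tangent plane of the hypersurface an additional unknown. The equations then contain only first derivatives along $H$, and the linear theory recovers exactly these. Section \ref{s2} supplies the analysis. It rests on a single $L^2$ estimate, proved by one integration by parts. All higher estimates follow formally, because there are enough contact flows to move in every direction. In Section \ref{s3} we solve the equations and prove local uniqueness.

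Several ingredients come from earlier work. From \cite{DL} we take, and prove again, the reduction of the linearised problem to $d^-_H$, the principal part of $d_H^-d_H^*$, and the plan of the uniqueness argument. The lift of a hypersurface to the bundle of complex hyperplanes goes back to Webster \cite{Webster}. Closest in spirit is the work of Bland and Duchamp \cite{BD}, who handle the contact condition by the Banach inverse function theorem in the spaces of Folland and Stein \cite{FS}. They use Rumin's complex \cite{Rumin}, as do Akahori, Garfield and Lee \cite{AGL} for CR deformations in dimension five. That complex also lies behind Lemma \ref{basic} and Proposition \ref{linear}, but we do not need its Hodge theory. Obtaining regularity by conjugating with flows is an idea found in \cite{EM,Beals}, and Lemma \ref{picard} is of the kind used in G\"unther's proof of Nash's theorem \cite{Gunther}. Sun \cite{Sun} has recently removed Nash--Moser theory from another theorem of Donaldson, by a different construction.

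We take $M$ connected, since components can be treated separately. ``Close'' refers to the $C^\infty$ topology. The result is Theorem 1 of \cite{DL}.

\begin{thm}\label{main}
Let $M$ carry a contact hyperk\"ahler $\SU(2)$-structure $(\theta,\omega,\alpha,\beta)$.
\begin{itemize}
\item $\dim\cH<\infty$.
\item Assume that an embedding $F:M\to Z$ induces the structure and that $\cH=0$. Every closed $3$-form $\tilde\psi$ which is cohomologous and sufficiently close to $\psi=F^*\Psi$ equals $\widetilde F^*\Psi$ for an embedding $\widetilde F$ close to $F$.

If $Z=\bC^3$ and $F_1,F_2$ are embeddings close to $F$ with $F_1^*\Psi=F_2^*\Psi$, then $F_2=\Phi\circ F_1$. Here $\Phi$ is a diffeomorphism between the closed domains bounded by $F_1(M)$ and $F_2(M)$, which is holomorphic in the interior and preserves $\Upsilon$.
\item If the structure is Sasaki--Einstein and is induced by an embedding in a Stein manifold $Z$, then $\cH=0$. The same conclusion holds for the standard $S^5\subset\bC^3$.
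\end{itemize}
\end{thm}

Beyond Sobolev spaces and the usual Hodge theorem, existence uses two classical results: Gray's stability theorem and the compactness given by H\"ormander's bracket condition. Uniqueness uses the Hartogs--Bochner theorem. The last item uses Kohn's finiteness theorem and standard facts on Stein manifolds, through a short argument in Appendix \ref{app}. No result of \cite{DL} is assumed.

\section{Closed $3$-forms in dimension five}\label{s1}

\subsection{Horizontal forms}

Let $\theta$ be a contact form on $M$, with kernel $H$ and Reeb field $v$, and put $\omega=d\theta$. We identify the space $\Omega^p_H$ of smooth sections of $\Lambda^pH^*$ with the $p$-forms annihilated by contraction with $v$. For $\tau\in\Omega^p_H$ and a function $h$ we have
\begin{equation}\label{dsplit}
d\tau=d_H\tau+\theta\wedge\Lv\tau,\qquad d_H^2h=-(vh)\,\omega,
\end{equation}
where $d_H\tau=(d\tau)|_H$. We write $\tau=\tau_0+(\Lambda\tau)\omega$ for $\tau\in\Omega^2_H$, with $\tau_0\wedge\omega=0$. In particular $(d_H^2h)_0=0$.

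\begin{definition}[\cite{DL}]
A \emph{contact hyperk\"ahler} $\SU(2)$-structure consists of $\theta$ and forms $\alpha,\beta\in\Omega^2_H$ with
\[
\omega^2=\alpha^2=\beta^2,\qquad \omega\wedge\alpha=\omega\wedge\beta=\alpha\wedge\beta=0,\qquad d_H\alpha=d_H\beta=0.
\]
Put $\gamma=\alpha+i\beta$. The structure is \emph{Sasaki--Einstein} if $\Lv\gamma=-i\gamma$. It is \emph{induced} by $F:M\to Z$ if $F^*\Upsilon=\theta\wedge\gamma$.
\end{definition}

Give $H$ the metric with volume form $\omega^2/2$ for which $\omega,\alpha,\beta$ are self-dual. We write $\tau^\pm\in\Omega^\pm_H$ for the self-dual and anti-self-dual parts of $\tau$, and $d_H^-\eta=(d_H\eta)^-$. The Hodge star of $H$ gives three anticommuting complex structures on $H^*$,
\[
I\xi=*(\omega\wedge\xi),\qquad J\xi=*(\alpha\wedge\xi),\qquad K\xi=*(\beta\wedge\xi),\qquad IJ=\pm K.
\]
We integrate using $\theta\wedge\omega^2/2$ and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. For $\tau\in\Omega^3_H$ we have $\omega\wedge\tau=0$, so $\int\theta\wedge d_H\tau=0$ by Stokes' theorem. Hence $d_H^*=-*d_H*$, as on a $4$-manifold, and
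\begin{equation}\label{IJK}
d_H^*I\xi=*(\omega\wedge d_H\xi),\quad d_H^*J\xi=*(\alpha\wedge d_H\xi),\quad d_H^*K\xi=*(\beta\wedge d_H\xi).
\end{equation}

Every vector bundle below is given a metric and a metric connection $\nabla$, and $\nabla_H$ denotes differentiation along $H$. A \emph{horizontal operator} of order $k$ is one of the form $\sum_{j\le k}a_j\nabla_H^j$ with smooth coefficients.

\subsection{Forms induced by an embedding}

For the rest of this section, suppose that $F$ induces the structure, so that $\psi=\theta\wedge\alpha$.

Let $F':M\to Z$ be any embedding. At a given point choose linear coordinates $z_j=x_j+iy_j$ in which $\Upsilon=dz_1dz_2dz_3$ and the hypersurface is tangent to $\{y_3=0\}$. Then $F'^*\Upsilon=dx_3\wedge dz_1\wedge dz_2$, and the only $1$-forms whose product with $F'^*\Psi$ vanishes are the multiples of $dx_3$. So if $F'^*\Psi=\theta\wedge\alpha'$ with $\alpha'\in\Omega^2_H$, then $F'_*H$ is the complex tangent space and
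\begin{equation}\label{induced}
F'^*\Upsilon=\theta\wedge(\alpha'+i\beta'),\qquad(\alpha'+i\beta')^2=0,\qquad\omega\wedge\beta'=0
\end{equation}
for some $\beta'\in\Omega^2_H$. The last equation holds because $\Upsilon$ is closed. For $F$ itself, $\gamma$ has type $(2,0)$ on $H$, anti-self-dual forms have type $(1,1)$, and $\omega$ is a definite $(1,1)$-form. Thus $F(M)$ is strongly pseudoconvex.

\begin{lemma}\label{gray}
If $\tilde\psi$ is close to $\psi$, there is a diffeomorphism $\varphi$, close and isotopic to the identity, with $\varphi^*\tilde\psi=\theta\wedge\tilde\alpha$ for some $\tilde\alpha\in\Omega^2_H$ close to $\alpha$.
\end{lemma}
\begin{proof}
The skew form $(\xi,\eta)\mapsto\xi\wedge\eta\wedge\tilde\psi$ on $T^*M$ has rank $4$, as it does for $\psi$. Its kernel is spanned by a $1$-form $\tilde\theta$ close to $\theta$. Gray's theorem \cite{Gray}, applied to the segment from $\theta$ to $\tilde\theta$, gives $\varphi$ such that $\varphi^*\tilde\theta$ is a nowhere-zero multiple of $\theta$. It is the time-one map of a time-dependent vector field which tends to zero with $\tilde\theta-\theta$. Finally $\theta\wedge\varphi^*\tilde\psi=0$.
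\end{proof}

\subsection{The lifted equations}

Extend $F_*v$ to a nowhere-zero real vector field $n$ near $F(M)$. Let $\pi:P\to Z$ be the bundle, over this neighbourhood, of $(1,0)$-covectors $p$ with $p(n)=1$. The $10$-manifold $P$ carries the tautological complex $1$-form $\lambda$ and the $2$-form $\Gamma=\pi^*(n\lrcorner\Upsilon)$. Contracting $p\wedge\Upsilon=0$ with $n$ shows that
\[
\pi^*\Upsilon=\lambda\wedge\Gamma.
\]
Lift $F$ to $G_0:M\to P$ by taking the covector which vanishes on $F_*H$. Then $G_0^*\lambda=\theta$ and $G_0^*\Gamma=\gamma$.

\begin{lemma}
The map $u\mapsto(h,\xi)=\bigl(\lambda(u),\,G_0^*(u\lrcorner d\lambda)|_H\bigr)$ is an isomorphism of real vector bundles $G_0^*TP\to\bC\oplus(H^*\otimes\bC)$.
\end{lemma}
\begin{proof}
Both sides have rank $10$. If $h=0$ then $\pi_*u\in F_*H$, so $u=G_{0*}X+\dot p$, where $X\in H$ and the vertical vector $\dot p$ is a $(1,0)$-covector with $\dot p(n)=0$. Then $\xi=X\lrcorner\omega+F^*\dot p|_H$. If also $\xi=0$, then $\dot p$ is real on the complex subspace $F_*H$, and so vanishes there. Hence $\dot p=0$ and $X=0$.
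\end{proof}

For a small section $u=(h,\xi)$ put $G_u=\exp_{G_0}u$, using any metric on $P$, and $F_u=\pi\circ G_u$. Define
\begin{gather*}
e=G_u^*\lambda|_H,\qquad c=\Lambda(G_u^*d\lambda|_H),\\
N_1(u)=\bigl(e,\,(G_u^*d\lambda|_H)_0\bigr),\qquad N_2(u)=\Re\bigl(c\,G_u^*\Gamma|_H\bigr).
\end{gather*}
We have only pulled back fixed forms and restricted them to $H$. Therefore \emph{$N=(N_1,N_2)$ is a smooth pointwise function of $ju=(u,\nabla_Hu)$}. Note that $N(0)=(0,\alpha)$. The linearisation $L=(L_1,L_2)$ at $0$ is a horizontal operator of order one.

Write $G_u^*\lambda=e+b\theta$, so that $G_u^*d\lambda|_H=d_He+b\omega$ and $c=b+\Lambda d_He$. With the notation $De=(e,(d_He)_0)$ we obtain
\begin{equation}\label{identity}
N_1(u)=De,\qquad F_u^*\Psi-\theta\wedge N_2(u)=\Re\Bigl[\bigl(e-(\Lambda d_He)\theta\bigr)\wedge G_u^*\Gamma\Bigr].
\end{equation}
So \emph{if $N(u)=(0,\tilde\alpha)$ then $F_u^*\Psi=\theta\wedge\tilde\alpha$}.

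By Cartan's formula, $e$ has linearisation $d_Hh+\xi$ and $F_u^*\Psi$ has linearisation $\Re d\,G_0^*\bigl(u\lrcorner(\lambda\wedge\Gamma)\bigr)$. Differentiating \eqref{identity} therefore gives, for smooth $u$,
\begin{gather}
L_1u=D(d_Hh+\xi),\label{L1}\\
\theta\wedge L_2u=d\bigl(\Re(h\gamma)+\theta\wedge\chi_u\bigr)\qquad\text{if }L_1u=0,\label{L2}
\end{gather}
where $\chi_u=-\Re G_0^*(u\lrcorner\Gamma)|_H$.

\section{Linear Analysis}\label{s2}

Let $W_k$ be the completion of the smooth sections of a bundle in the Hilbert norm $\|u\|_{W_k}^2=\sum_{j\le k}\|\nabla_H^ju\|^2$. Thus $W_k\subset W_0=L^2$. Since $H$ and its first brackets span $TM$, the space $W_1$ embeds in the Sobolev space $L^2_{1/2}$ \cite[Theorem 5.4.7]{FK}. So $W_k\subset W_{k-1}$ is compact. Consequently a bounded operator $T$ on $W_k$ which satisfies $\|u\|_{W_k}\lesssim\|Tu\|+\|u\|_{W_{k-1}}$ has finite-dimensional kernel and closed image.

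If $T$ has closed image, $T^\dagger$ denotes the bounded operator which inverts $T:(\ker T)^\perp\to\im T$ and vanishes on $(\im T)^\perp$. The orthogonal projections onto $\im T$ and $\ker T$ are $TT^\dagger$ and $1-T^\dagger T$.

\subsection{Regularity from contact flows}

For every function $f$, the equations $\theta(Y)=f$ and $Y\lrcorner\omega=-d_Hf$ define a vector field whose flow preserves $H$. We can therefore choose finitely many such fields $Y_1,\dots,Y_m$ spanning $TM$ everywhere. For a multi-index $a$ put $\nabla^a=\nabla_{Y_1}^{a_1}\cdots\nabla_{Y_m}^{a_m}$. These operators span all differential operators, order by order, so we can norm the ordinary Sobolev space $L^2_s$ by
\[
\|u\|_s=\max_{|a|\le s}\|\nabla^au\|.
\]
Let $e^{t\nabla_Y}$ denote pull-back by the flow of $Y$, using parallel transport, and set
\[
\Theta_t=e^{t_1\nabla_{Y_1}}\cdots e^{t_m\nabla_{Y_m}},\qquad t\in\bR^m.
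\]
The flows preserve $H$. So conjugation by $\Theta_t$ takes a horizontal operator to a horizontal operator of the same order, with coefficients smooth in $t$. In particular $\Theta_t$ is an isomorphism of each $W_k$.

\begin{definition}
A bounded operator $T:W_k\to W_l$ is \emph{regular} if $T_t=\Theta_tT\Theta_t^{-1}$ is a smooth function of $t$ in the operator norm.
\end{definition}

Horizontal operators of order $k$ are regular from $W_{k+l}$ to $W_l$. Sums and composites of regular operators are regular.

\begin{lemma}\label{regular}
Let $T:W_k\to W_l$ be regular.
\begin{enumerate}
\item[(i)] $T$ takes smooth sections to smooth sections. If $k=l=0$, then for all $s\ge1$
\[
\|Tu\|_s\le\|T\|\,\|u\|_s+C_s\|u\|_{s-1},
\]
where $\|T\|$ is the operator norm on $L^2$.
\item[(ii)] If $\im T$ is closed, then $T^\dagger$ is regular, and smooth sections are dense in $\ker T$ and in $(\im T)^\perp$.
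\end{enumerate}
\end{lemma}
\begin{proof}
(i) For smooth $u$, the map $t\mapsto\Theta_tTu=T_t\Theta_tu$ is smooth with values in $L^2$. Its derivatives at $0$ are the distributions $\nabla^aTu$, which therefore lie in $L^2$. By the Leibniz rule, $\nabla^aTu-T\nabla^au$ is a sum of bounded operators applied to terms $\nabla^bu$ with $|b|<|a|$.

(ii) On each $W_k$ define an invertible operator $B_t$ by
\[
\langle B_tu,u'\rangle_{W_k}=\langle\Theta_t^{-1}u,\Theta_t^{-1}u'\rangle_{W_k}.
\]
After a change of variables, the right side is the integral of a bilinear expression in the horizontal derivatives of $u,u'$ of order at most $k$, with coefficients smooth in $t$. So $B_t$ is smooth in norm. The Hilbert space adjoint satisfies $(T^*)_t=B_t^{-1}(T_t)^*B_t$, and hence is regular.

As $\im T$ is closed, the non-zero spectrum of $T^*T$ is bounded away from $0$. Take a contour which encloses it and does not enclose $0$. Then
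\[
(T^\dagger)_t=\frac1{2\pi i}\oint z^{-1}\bigl(z-(T^*T)_t\bigr)^{-1}(T^*)_t\,dz .
\]
For $t=0$ this is the spectral theorem, and the general case follows by conjugation. The right side is smooth in $t$. For the last assertion, apply (i) to the projections $1-T^\dagger T$ and $1-TT^\dagger$.
\end{proof}

\subsection{Sub-elliptic estimates}

Take a local orthonormal frame $X_1,\dots,X_4$ of $H$, and identify $2$-forms on $H$ with skew matrices. Since $\theta([X_i,X_j])=-\omega_{ij}$, we have:
\begin{equation}\label{null}
\text{if }\kappa\wedge\omega=0,\text{ then }\sum\kappa_{ij}X_iX_j=\tfrac12\sum\kappa_{ij}[X_i,X_j]\text{ is a section of }H.
\end{equation}
This applies to $J$, to $K$ and to anti-self-dual forms. Choose a local basis $\kappa_1,\kappa_2,\kappa_3$ of the latter consisting of anticommuting complex structures. They commute with $I,J,K$.

\begin{lemma}\label{basic}
For $\xi\in\Omega^1_H$,
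\[
\|\xi\|_{W_1}\lesssim\|d_H^*\xi\|+\|(d_H\xi)_0\|+\|\xi\|.
\]
\end{lemma}
\begin{proof}
By a partition of unity we may assume that $\xi$ is supported where the frames are defined. Let $A$ be the matrix $A_{ij}=X_i\xi_j$. For $\kappa$ as in \eqref{null}, integration by parts in $X_i$ gives
\[
\int\langle\kappa A\kappa,A\rangle=\int\sum\kappa_{ij}\kappa_{kl}(X_j\xi_k)(X_i\xi_l)=O\bigl(\|\xi\|\,\|\xi\|_{W_1}\bigr).
\]
The same bound thus holds for $\int\langle QA,A\rangle$, where
\[
QA=\sum_a\kappa_aA\kappa_a+2JAJ+2KAK.
\]
The sixteen products of $1,I,J,K$ with $1,\kappa_1,\kappa_2,\kappa_3$ form an orthogonal basis of the $4\times4$ matrices. The quaternion relations show that they are eigenvectors of $Q$:
\[
\begin{array}{c|cccc}
\text{eigenvector}&1&J,\ K,\ \kappa_a&I,\ J\kappa_a,\ K\kappa_a&I\kappa_a\\ \hline
\text{eigenvalue}&-7&-3&1&5
\end{array}
\]
Hence $|A|^2\le\langle QA,A\rangle+8|A'|^2$, where $A'$ is the component of $A$ in the span of $1,J,K,\kappa_a$. Up to constant factors and terms of order zero, $A'$ consists of $d_H^*\xi$ and $(d_H\xi)_0$. Integrate, and absorb the term $\|\xi\|\,\|\xi\|_{W_1}$.
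\end{proof}

Let $\Delta_H=d_H^*d_H$ on functions. Taking $\xi=d_Hh$ in the lemma gives
\begin{equation}\label{scalar}
\|h\|_{W_2}\lesssim\|\Delta_Hh\|+\|h\|_{W_1}.
\end{equation}
The next proposition includes the first item of Theorem \ref{main}.

\begin{proposition}\label{dminus}
The space $\cH$ is finite dimensional. If $\cH=0$, then for each $\sigma\in\Omega^-_H$ there is $\eta\in\Omega^1_H$ with
\[
d_H^-\eta=\sigma,\qquad\|d_H\eta\|\lesssim\|\sigma\|,\qquad\|d_H\eta\|_1\lesssim\|\sigma\|_1.
\]
\end{proposition}
\begin{proof}
The operator $\Box=d_H^-d_H^*$ on $\Omega^-_H$ is formally self-adjoint, and $(\Box\zeta,\zeta)=\|d_H\zeta\|^2$. So its smooth kernel is $\cH$. Write $\zeta=\sum f_a\kappa_a$ locally. Modulo horizontal operators of order one,
\[
\langle\Box\zeta,\kappa_b\rangle\equiv\sum_{a,i,j}(\kappa_b\kappa_a)_{ij}X_iX_jf_a\equiv\Delta_Hf_b .
\]
Indeed $\kappa_b^2=-1$, while for $a\ne b$ the matrix $\kappa_b\kappa_a$ is anti-self-dual and \eqref{null} applies. By \eqref{scalar} and a partition of unity,
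\[
\|\zeta\|_{W_2}\lesssim\|\Box\zeta\|+\|\zeta\|_{W_1}.
\]
So $\Box:W_2\to L^2$ has finite-dimensional kernel and closed image.

Smooth elements of $\ker\Box$ and of $(\im\Box)^\perp$ lie in $\cH$. If $\cH=0$, Lemma \ref{regular}(ii) shows that $\Box$ has a regular inverse. Put $\eta=d_H^*\Box^{-1}\sigma$, which is smooth, and apply Lemma \ref{regular}(i) to $d_Hd_H^*\Box^{-1}:L^2\to L^2$.
\end{proof}

\subsection{The obstruction space in the Sasaki--Einstein case}

Suppose that $F$ induces the structure, and identify $M$ with $F(M)$. The restrictions of $(1,0)$-forms generate an ideal in the complex forms on $M$. It is also generated by $\theta$ and the $(1,0)$-forms on $H$. Its powers $\cF^p$ are preserved by $d$, and the Kohn--Rossi group $H^{p,q}(M)$ is the cohomology of $\cF^p/\cF^{p+1}$ in degree $p+q$. We recall in Appendix \ref{app} why $H^{2,1}(M)=0$ when $Z$ is Stein.

\begin{proposition}\label{SE}
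If $Z$ is Stein and $\Lv\gamma$ is a multiple of $\gamma$, then $\cH=0$.
\end{proposition}
\begin{proof}
Let $\zeta\in\cH$. The form $\theta\wedge\zeta$ is closed, and it lies in $\cF^2$ because $\zeta$ has type $(1,1)$. Since $H^{2,1}(M)=0$, there are functions $f,h$ and a $1$-form $\chi$ with
\[
\theta\wedge\zeta=d(h\gamma+\theta\wedge\chi)+f\,\theta\wedge\gamma .
\]
Wedge with $\zeta$ and integrate. Using $\gamma\wedge\zeta=0$ and $d\zeta=\theta\wedge\Lv\zeta$, we get
\[
\|\zeta\|^2=\int h\,\theta\wedge\gamma\wedge\Lv\zeta=-\int h\,\theta\wedge\Lv\gamma\wedge\zeta=0.\qedhere
\]
\end{proof}

The hypothesis on $\gamma$ holds in the Sasaki--Einstein case. It also holds for the standard sphere. There $\SU(3)$-invariance makes $v$ a constant multiple of the generator of $z\mapsto e^{it}z$, and $\gamma$ is the restriction of $v\lrcorner\Upsilon$. This proves the third item of Theorem \ref{main}.

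\section{The perturbative embedding problem}\label{s3}

Assume from now on that $F$ induces the structure and that $\cH=0$. Regard $L_1,L_2$ as operators $W_1\to L^2$, and define closed subspaces of $L^2$ by
\[
\cA=\overline{\{De:e\in\Omega^1_H\otimes\bC\}},\qquad
\cB=\overline{\{\phi\in\Omega^2_H:\theta\wedge\phi\text{ is exact}\}}.
\]

\begin{proposition}\label{linear}
We have $\im L_1=\cA$ and $L_2(\ker L_1)=\cB$.
\end{proposition}
\begin{proof}
By \eqref{L1}, $\im L_1\subset\cA$. For the converse it suffices to solve $L_1u=De$, for smooth $e$, with $\|u\|_{W_1}\lesssim\|De\|$. The operator $d_H:W_1\to L^2$ on functions has closed image. Put $h=d_H^\dagger e$ and $\xi=e-d_Hh$. These are smooth, and
\[
\|h\|_{W_1}\lesssim\|e\|,\qquad\|\xi\|\le\|e\|,\qquad d_H^*\xi=0,\qquad(d_H\xi)_0=(d_He)_0.
\]
By Lemma \ref{basic}, $u=(h,\xi)$ is as required.

Now Lemma \ref{regular}(ii) shows that smooth sections are dense in $\ker L_1$, so $L_2(\ker L_1)\subset\cB$ by \eqref{L2}. For the converse, let $\phi$ be smooth with $\theta\wedge\phi$ exact. It suffices to find $u\in\ker L_1$ with $L_2u=\phi$ and $\|u\|_{W_1}\lesssim\|\phi\|$.

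Ordinary Hodge theory gives a smooth $\sigma$ with $d\sigma=\theta\wedge\phi$ and $\|\sigma\|_1\lesssim\|\phi\|$. Solve $d_H^-\eta=(\sigma|_H)^-$ by Proposition \ref{dminus}. Then
\[
(\sigma-d\eta)|_H=h_0\omega+h_1\alpha+h_2\beta,\qquad\|h_i\|_1\lesssim\|\phi\|.
\]
Subtracting also $d(h_0\theta)$, we find $\chi\in\Omega^1_H$ with
\begin{equation}\label{primitive}
\theta\wedge\phi=d(h_1\alpha+h_2\beta+\theta\wedge\chi).
\end{equation}
By \eqref{dsplit}, the two components of this equation are
\[
Jd_Hh_1+Kd_Hh_2+I\chi=0,\qquad d_H\chi=\Lv(h_1\alpha+h_2\beta)-\phi .
\]
The second gives $\|d_H\chi\|\lesssim\|\phi\|$. Multiplying the first by $J$ gives $d_Hh_1=\pm K\chi\pm Id_Hh_2$. Apply $d_H^*$ and use \eqref{IJK} and \eqref{dsplit}:
\[
\|\Delta_Hh_1\|\lesssim\|d_H\chi\|+\|vh_2\|\lesssim\|\phi\|.
\]
Multiplying by $K$ instead gives the same bound for $h_2$. By \eqref{scalar}, the function $h=h_1-ih_2$ satisfies $\|h\|_{W_2}\lesssim\|\phi\|$.

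Put $u=(h,-d_Hh)$. Then $\|u\|_{W_1}\lesssim\|\phi\|$ and $L_1u=0$. Subtracting \eqref{primitive} from \eqref{L2} gives
\[
\theta\wedge(L_2u-\phi)=d\bigl(\theta\wedge(\chi_u-\chi)\bigr).
\]
Restriction to $H$ shows that $\omega\wedge(\chi_u-\chi)=0$. So $\chi_u=\chi$ and $L_2u=\phi$.
\end{proof}

The nonlinear step is the following form of the contraction principle.

\begin{lemma}\label{picard}
Let $S:L^2(E)\to L^2(E')$ be regular. Let $q$ be a smooth fibre-preserving map from a neighbourhood of the zero section of $E'$ to $E$, with $q(y)=O(|y|^2)$. If $f$ is smooth and $\|f\|_6$ is small enough, then
\[
w=f-q(Sw)
\]
has a smooth solution $w$. Moreover $w\to0$ in $C^\infty$ as $f\to0$ in $C^\infty$.
\end{lemma}
\begin{proof}
The map $w\mapsto q(Sw)$ is smooth near $0$ in $L^2_6$, and it vanishes at $0$ together with its derivative. So for small $\|f\|_6$ the iteration $w_0=0$, $w_{k+1}=f-q(Sw_k)$ converges in $L^2_6$, with $\|w_k\|_6\le2\|f\|_6$. Each $w_k$ is smooth. Let $q'$ be the fibre derivative of $q$. We may assume that $\|S\|\sup|q'(Sw_k)|\le\frac12$ for all $k$.

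Let $s\ge7$ and $|a|\le s$. By the chain rule, $\nabla^a(q(y))-q'(y)\nabla^ay$ is a sum of products of derivatives of $y$, with coefficients which are smooth functions of $y$. In each product the orders are less than $s$ and add up to at most $s$. So all factors but one have order at most $s/2$, and their supremum is controlled by $\|y\|_{s-1}$ because $L^2_3\subset C^0$. Together with Lemma \ref{regular}(i) this gives
\[
\|w_{k+1}\|_s\le\tfrac12\|w_k\|_s+\|f\|_s+p_s(\|w_k\|_{s-1}),
\]
where $p_s$ is a polynomial with $p_s(0)=0$. By induction on $s$, $\sup_k\|w_k\|_s$ is finite and tends to zero with $\|f\|_s$.
\end{proof}

We can now prove the existence statement in Theorem \ref{main}.

\begin{proposition}
Every closed $3$-form $\tilde\psi$ which is cohomologous and sufficiently close to $\psi$ is induced by an embedding close to $F$.
\end{proposition}
\begin{proof}
By Lemma \ref{gray} we may assume that $\tilde\psi=\theta\wedge\tilde\alpha$, composing the embedding with $\varphi^{-1}$ at the end. By Proposition \ref{linear} and Lemma \ref{regular}, the operator $T=L_2(1-L_1^\dagger L_1)$ is regular with image $\cB$, and
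\[
R(a,b)=L_1^\dagger a+T^\dagger(b-L_2L_1^\dagger a)
\]
is a regular operator $L^2\to W_1$. Since $\im T^\dagger\subset\ker L_1$, we have $L_1T^\dagger=0$ and $L_2T^\dagger=TT^\dagger$. Therefore
\[
(LR-1)(a,b)=\bigl((L_1L_1^\dagger-1)a,\ (TT^\dagger-1)(b-L_2L_1^\dagger a)\bigr)\in\cA^\perp\oplus\cB^\perp .
\]

Write $N(u)=(0,\alpha)+Lu+q(ju)$. Apply Lemma \ref{picard} with $S=jR$ and $f=(0,\tilde\alpha-\alpha)$, and put $u=Rw$. This section is smooth, and $ju=Sw$ tends to zero in $C^\infty$ with $f$. So $F_u$ is an embedding close to $F$. Moreover
\[
N(u)-(0,\tilde\alpha)=Lu+q(ju)-f=(LR-1)w\in\cA^\perp\oplus\cB^\perp .
\]
But $N_1(u)=De$ lies in $\cA$, so it vanishes. Then \eqref{identity} gives
\[
\theta\wedge(N_2(u)-\tilde\alpha)=F_u^*\Psi-\tilde\psi .
\]
This form is exact, because $F_u$ is homotopic to $F$. So $N_2(u)-\tilde\alpha$ lies in both $\cB$ and $\cB^\perp$, and $F_u^*\Psi=\tilde\psi$.
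\end{proof}

\subsubsection*{Local uniqueness}

\begin{proposition}\label{unique}
If $F_1,F_2$ are close to $F$ and $F_1^*\Psi=F_2^*\Psi$, then $F_1^*\Upsilon=F_2^*\Upsilon$.
\end{proposition}
\begin{proof}
Compose both embeddings with the diffeomorphism of Lemma \ref{gray}. By \eqref{induced} we then have $F_j^*\Upsilon=\theta\wedge(\tilde\alpha+i\beta_j)$, and $\delta=\beta_1-\beta_2$ has zero wedge product with each of $\omega$, $\tilde\alpha$ and $\frac12(\beta_1+\beta_2)$. These forms are close to $\omega,\alpha,\beta$, so $|\delta^+|\le\epsilon|\delta|$ with $\epsilon$ as small as we wish.

Solve $d_H^-\eta=\delta^-$ by Proposition \ref{dminus}. As $\theta\wedge\delta$ is closed,
\[
0=\int\theta\wedge\delta\wedge d\eta=(\delta^+,d_H\eta)-\|\delta^-\|^2 .
\]
Hence $\|\delta^-\|\lesssim\|\delta^+\|$ and $\|\delta\|\lesssim\epsilon\|\delta\|$. So $\delta=0$.
\end{proof}

Finally let $Z=\bC^3$, and let $U_j$ be the bounded domain with boundary $F_j(M)$. By Proposition \ref{unique}, the map $\Phi=F_2\circ F_1^{-1}$ preserves the restriction of $\Upsilon$. Its components therefore satisfy $d\Phi_k\wedge\Upsilon=\Phi^*(dz_k\wedge\Upsilon)=0$ on $\partial U_1$, which says that they are CR functions. By the Hartogs--Bochner theorem \cite[\S5.3]{FK}, a smooth CR function on the connected smooth boundary of a bounded domain in $\bC^3$ extends holomorphically to the domain, smoothly up to the boundary. So $\Phi$ extends to $\overline U_1$. The holomorphic function $\Phi^*\Upsilon/\Upsilon$ equals $1$ on $\partial U_1$, and hence everywhere.

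Thus $\Phi$ is an orientation-preserving local diffeomorphism. The number of preimages of a point off $\partial U_2$ is the winding number of $\Phi|_{\partial U_1}$ about it, namely $1$ in $U_2$ and $0$ outside. Since $\Phi$ is open on $U_1$, no point of $U_1$ maps to $\partial U_2$. So $\Phi:\overline U_1\to\overline U_2$ is a diffeomorphism, and Theorem \ref{main} is proved.

\appendix
\section{Kohn--Rossi cohomology of hypersurfaces in Stein manifolds}\label{app}

The following is a case of the ``zero or infinite'' law of Laufer \cite{Laufer}, extended to CR manifolds by Brinkschulte, Hill and Nacinovich \cite{BHN}. We give their argument in a short form, using traces.

\begin{proposition}
If $M$ is a closed strongly pseudoconvex real hypersurface in a Stein threefold $Z$, then $H^{2,1}(M)=0$.
\end{proposition}
\begin{proof}
Kohn's theorem \cite{Kohn}, \cite[\S5.4]{FK} states that $H^{p,q}$ of a closed strongly pseudoconvex hypersurface in a complex $n$-manifold is finite dimensional for $1\le q\le n-2$. So $H^{2,1}(M)$ is finite dimensional.

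A holomorphic function $f$ on $Z$ acts on $H^{2,1}(M)$ by multiplication, because $df\in\cF^1$. Let $V$ be a holomorphic vector field on $Z$. Since $TM\otimes\bC\to T^{1,0}Z|_M$ is onto, there is a complex vector field $\widetilde V$ on $M$ with $(1,0)$-part $V$. For a local holomorphic function $z$ we have $\mathcal L_{\widetilde V}dz=d(Vz)\in\cF^1$. So $\mathcal L_{\widetilde V}$ preserves each $\cF^p$ and acts on $H^{2,1}(M)$, with $[\mathcal L_{\widetilde V},f]=V(f)$.

Let $(f_1,\dots,f_r)$ embed $Z$ holomorphically in $\bC^r$. The sheaf map $(V_k)\mapsto\sum V_k(f_k)$ from $\mathcal O(TZ)^r$ to $\mathcal O$ is surjective. By Cartan's Theorem B there are global $V_k$ with $\sum V_k(f_k)=1$. The identity of $H^{2,1}(M)$ is thus a sum of commutators, so its trace is zero.
\end{proof}

\end{document}
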